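\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Flattening Single-vertex Origami\\ in a Cubic Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid origami with one fold vertex, lying on the boundary of the paper, is modeled by an open polygonal chain on the unit sphere. Panina and Streinu proved that a chain with $n$ links and length $\alpha<2\pi$ can be flattened without collisions in $O(n^5/(2\pi-\alpha))$ steps, each the motion of a one-degree-of-freedom mechanism. They asked for a bound in terms of $n$ alone.

We show that $O(n^3)$ steps suffice for every length $\alpha\le 2\pi$, and that no crease ever has to close. This is the whole range in which a non-overlapping flat position exists.
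\end{abstract}

\section{Introduction}

We prove the following statement, which solves Open Problem 1 of \cite{PS}:

\medskip
{\em Every single-vertex origami with $n$ panels, whose fold vertex is on the boundary and has paper angle at most $2\pi$, can be flattened by $O(n^3)$ non-colliding one-degree-of-freedom motions.}

\head{Single-vertex origami.}
The panels of such an origami are rigid wedges, hinged along creases through the fold vertex. They cut a small sphere around that vertex in an open chain of great-circle arcs, and two panels collide exactly when their arcs do \cite{SW}. On the unit sphere, the length $\alpha$ of the chain is the paper angle. The case $\alpha=2\pi$ is an ordinary sheet cut along one ray.

\head{Earlier work.}
Planar chains can be straightened by expansive motions \cite{CDR,S}, and Streinu's algorithm \cite{S} does so with $O(n^3)$ pseudo-triangulation mechanisms. Streinu and Whiteley \cite{SW} carried this over to open spherical chains of length less than $\pi$ and to closed ones of length at most $2\pi$. Longer open chains need non-expansive motions. For $\alpha<2\pi$, Panina and Streinu \cite{PS} find a great circle crossing the chain at most once, expand one side until it reaches the circle, and repeat. They use at most $\frac{2\pi\alpha}{2\pi-\alpha}(n+2)(n-1)$ phases of $O(n^3)$ steps each. We know of no later improvement.

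\head{Our approach.}
We open one vertex, and insert a very short auxiliary bar just before each collision. The bar closes off a pocket, which we pseudo-triangulate so that it can only expand. Because these bars add almost no length, the pockets stay inside hemispheres. After $O(n)$ insertions, some angle has become straight or has grown by $\pi/8$.

The use of Crofton's formula, and of the angles as a measure of progress, comes from \cite{PS}. Pseudo-triangulation mechanisms, and the counting of their events by bends of shortest paths, come from \cite{S}. Geodesic triangulations are from \cite{CEG}. Our linear system for the velocities is related to the directed Tutte embeddings of \cite{Haas}.

\section{Preliminaries}

\subsection{Chains and steps}

Let $P=(p_0,\dots,p_n)$ be a simple chain of length $\alpha$, and let $\beta_i\in(0,\pi]$ be the smaller angle at the inner vertex $p_i$. A motion is {\em opening} if no $\beta_i$ decreases. A vertex that becomes straight is frozen and deleted, so we allow edges of any length.

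The closed walk $\partial P$ around $P$ traverses both {\em sides} of each edge. It visits each inner vertex once at a {\em notch}, of angle $\beta_i$, and once at a {\em reflex point}. The {\em tips} $p_0,p_n$ are reflex points of angle $2\pi$.

In a {\em step}, we attach $O(n)$ auxiliary bars to $P$ and to each other, and lock some angles, so that one degree of freedom remains. We run this mechanism until an {\em event}: two bars align, or an angle or a distance reaches a prescribed value. As in \cite{S}, auxiliary bars may be changed between steps.

\subsection{Counting great circles}

A set is {\em hemispherical} if its closure lies in an open hemisphere. There, central projection makes planar facts about convexity and locally shortest paths available. A closed curve of length at most $2\pi$ is hemispherical unless it consists of two great semicircles \cite{Horn}.

Give the set of great circles its invariant measure $\mu$ of total mass $2\pi$. For a graph $X$ of length $|X|$, let $N$ be the number of crossings of a circle with $X$, and put $s(X)=\mu\{N\le1\}$. Crofton's formula $\int N\,d\mu=2|X|$ gives
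\begin{equation}\label{crofton}
s(X)\ \ge\ \tfrac12\int(2-N)_+\,d\mu\ =\ 2\pi-|X|+\tfrac12\int(N-2)_+\,d\mu .
\end{equation}
It also shows that adding arcs of length $\eta$ lowers $s$ by at most $2\eta$, and that the circles separating a point $g$ from both $a$ and $b$ have measure $|ga|+|gb|-|ab|$. We use two observations about embedded graphs.
\begin{itemize}
\item[(C1)] If $s(X)>0$, then one great circle misses the closures of all faces but one. These faces are therefore hemispherical.
\item[(C2)] A circle that crosses $X$ at a point with hemispherical faces on both sides has $N\ge3$, since it leaves both faces within distance less than $\pi$.
\end{itemize}

\subsection{Pockets and geodesic triangulations}

\head{Lids.}
A {\em lid} is a polygonal arc of auxiliary bars, whose ends ({\em feet}) are on $P$ and which otherwise avoids $P$ and the other lids. Its inner vertices are {\em joints}. Let $G$ be the union of $P$ and the lids. Each lid separates the {\em outer face} $F$ of $G$ from a {\em pocket}, bounded by the lid and an interval of $\partial P$. Our pockets will be hemispherical, and each of these intervals will contain a notch. Points of $\partial P$ on $\partial F$ are {\em exposed}, and the others are {\em hidden}. The exposed part of a side is thus connected.

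\head{Strings and cores.}
Mark the convex vertices of a pocket, and triangulate the abstract polygon that they form. Realize each diagonal by a {\em string}: the shortest path in the pocket, with hinges only where it strictly bends. Take the three paths around a triangle and remove the bars shared by two of them. What remains is its {\em core}, a pseudo-triangle with three {\em corners} joined by concave sides. The cores tile the pocket \cite{CEG,RSS}. We do not assume general position, so a corner may have angle zero.

The paths bending at a reflex vertex $v$ of the pocket are nested. They form a path in the dual tree, which ends at the unique core $T(v)$ having $v$ as a reflex vertex. The angle of the pocket at $v$ is the angle of $T(v)$ plus the corner angles located at $v$. At a marked vertex it is just the sum of the corner angles.

A core can have area zero only when its three paths meet at a tip and two of them pass it straight. That tip is then its only reflex vertex, and carries no corner. We lock such cores and ignore them.

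\section{Main result: flattening chains of length at most $2\pi$}

\begin{theorem}\label{main}
Every simple open spherical chain with $n$ edges and length $\alpha\le2\pi$ can be flattened by an opening motion of at most $Cn^3$ steps, where $C$ is an absolute constant. The chain is simple throughout, except that for $\alpha=2\pi$ its tips meet at the last instant.
\end{theorem}

Until Section~\ref{full}, we assume that $\alpha<2\pi$ and that all edges are shorter than $\pi$.

\head{Sources and shields.}
A {\em source} is a notch $g$ together with an edge $e$ at $g$ whose {\em front}, the side facing the notch, is at least partly exposed. The other side of $e$ is its {\em back}.

If $g$ is hidden, the exposed part of the front ends at a foot $y$, and the segment $gy$ bounds the pocket of that lid. We {\em slit} along $e$: we choose a point $y^*$ on the lid very close to $y$, and replace the piece $yy^*$ by the bar $gy^*$. This bar is a {\em shield}, and $y^*$ is its {\em end}. Now $F$ reaches $g$, with an angle that we take smaller than $1/10$. The two edges of $F$ at $g$ are the {\em banks}, and $\theta$ denotes the angle between them.

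Auxiliary bars other than shields are {\em short}. Their total length is kept below a number $\eta$, chosen sufficiently small at the start of each round. The choice depends on the chain, but does not affect the bound on the number of steps.

\bigskip\noindent
{\bf Algorithm: One Round of Flattening}

\medskip\noindent
{\bf Input:} A simple chain with no straight vertex and no lids.

\noindent
{\bf Output:} An opening motion, stopped as soon as some $\beta_i$ has reached $\pi$ or has grown by $\pi/8$.

\noindent
{\bf Method:}
\begin{enumerate}
\item If there is no source, go to 4. Otherwise choose a source $(g,e)$, and slit if $g$ is hidden.
\item Increase $\theta$ with the mechanism of Lemma~\ref{mech}. Just before $\partial F$ touches itself, cut off the contact with a {\em link} of at most three short bars. Delete the parts of lids that no longer border $F$, and tidy the new lid (Section~\ref{contacts}).
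\item If $g$ is still exposed, return to 2. If the link hides $g$ and ends on the front of $e$ or on a shield, slit along that bank and return to 2. (A shield that is slit along is not deleted: it keeps its lid and pocket.) Otherwise return to 1.
\item Discard all lids, and finish the round as in Section~\ref{nosource}.
\end{enumerate}

\head{Time analysis.}

\begin{prop}[One round]\label{round}
A round keeps the chain simple, and ends after $O(n^2)$ steps.
\end{prop}

Each vertex can end at most nine rounds, so the total number of steps is $O(n^3)$. We prove the proposition in Sections~\ref{mechanism}--\ref{nosource}, and remove the two assumptions in Section~\ref{full}.

\section{Proofs}

\subsection{The mechanisms}\label{mechanism}

We regard points as unit vectors. Differentiating the closing condition of a spherical polygon with fixed edge lengths shows that its angles $\omega_v$ satisfy
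\begin{equation}\label{close}
\textstyle\sum_v\omega_v'\,v=0 .
\end{equation}
A reflex vertex of a core with corners $A,B,C$ can be written as $v=\lambda_A(v)A+\lambda_B(v)B+\lambda_C(v)C$, with nonnegative coefficients.

\begin{lemma}[One core]\label{core}
The reflex angles of a core are local coordinates for its shape. If they decrease at rates $r_v\ge0$, then the angle at $A$ increases at rate $\sum_v\lambda_A(v)r_v$. Neither the area nor the length of any chord decreases.
\end{lemma}

\begin{proof}
The reflex angles determine the side lengths of the triangle $ABC$, and hence the shape. The rates follow from (\ref{close}). The area changes at rate $\sum_v r_v(\lambda_A(v)+\lambda_B(v)+\lambda_C(v)-1)\ge0$.

A chord $pq$ cuts off one corner, say $A$, and a set $V$ of reflex vertices lying in the triangle $Apq$. (Chords ending at a corner are limits of these.) Let $\ell$ be a linear function that vanishes at $p,q$ and is positive at $A$. Up to a positive factor, the derivative of $|pq|$ is
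$$\omega_A'\ell(A)-\sum_{v\in V}r_v\ell(v)\ \ge\ \sum_{v\in V}r_v\bigl(\lambda_A(v)\ell(A)-\ell(v)\bigr).$$
The expression in parentheses is linear in $v$, zero at $A$, and nonnegative at $p$ and $q$. So it is nonnegative on $V$.
\end{proof}

For hidden reflex points $v,w$ of $P$, write $v\to w$ if $T(v)$ has a corner at the vertex $w$, on either side of $P$. Call a point {\em active} if it is the reflex point opposite to $g$ and is hidden, or if it can be reached from that point. We lock the angle of $T(v)$ at every reflex vertex $v$ of a pocket that is not active. We also lock the straight joints and the exposed notches other than $g$.

\begin{lemma}[Opening a source]\label{mech}
Suppose that one great circle misses all pockets with active points. Then $G$ with its strings has one degree of freedom, and increasing $\theta$ gives an opening motion with $\beta_g'\ge\theta'$. No other angle of $F$ increases, and no distance within a pocket decreases. The strings remain shortest paths and gain no bends. While the hypothesis holds, the motion continues until a string loses a bend, a vertex becomes straight, or $\partial F$ touches itself.
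\end{lemma}

\begin{proof}
The union of $G$ and its pockets is simply connected. So the cores fit together precisely when the angles around each vertex have the correct sum. At a foot, a joint or an exposed reflex point, a free angle of $F$ absorbs any change. The remaining conditions are
\begin{equation}\label{flow}
r_w=[w\text{ is at }g]\,\theta'+\sum_{v\to w}\lambda_w(v)\,r_v\qquad(w\text{ active}).
\end{equation}
The active points lie on one side of the great circle. After central projection, which rescales the unknowns, the $\lambda_w(v)$ are barycentric coordinates, and form a substochastic matrix. Every nonempty set of active points passes positive weight out of itself, because an extreme point of the set is not a convex combination of the others. Hence the spectral radius is less than $1$. So (\ref{flow}) has a unique solution, and it is nonnegative.

This defines an analytic differential equation. By Lemma~\ref{core}, corner angles do not decrease. That remains true when some of them start at zero. Indeed, the negative parts of the $\lambda$'s, and so of all the rates, are at most a constant times the largest negative part of a corner angle. By Gronwall's inequality they stay zero.

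Thus the cores continue to tile the pockets, and the strings stay taut. The statements on angles follow by summing corner angles. Lemma~\ref{core} gives the statement on distances, and shows that no core degenerates. In particular, $G$ cannot touch itself across a pocket.
\end{proof}

When a string loses a bend, we recompute the cores for the same abstract triangulation and go on.

We need a variant for a hemispherical chain. The {\em loop} of a notch $c$ is the shortest closed path in the hemisphere from $c$ around $P$. It consists of two {\em arms}, leading from $c$ to the ends of a side of the convex hull, and the rest of the hull boundary. The arms may share an initial part. The point $u$ where they separate is the only convex vertex of the face $F$ outside the loop.

\begin{lemma}[Opening a loop]\label{loop}
There is an expansive opening motion in which the loop keeps its length and gains no bends, and its bends only straighten. It lasts as long as $P$ is hemispherical and no vertex is straight, and takes $O(n^2)$ steps.
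\end{lemma}

\begin{proof}
This is a mechanism of the kind used in \cite{S}. In the universal cover of the hemisphere minus $P$, the loop is a shortest path between consecutive copies of $c$. Triangulate, by strings, the polygon of notches from one copy to the next. The cores tile the region inside the loop. Increase the angle of $F$ at $u$ as in Lemma~\ref{mech}, letting the loop lose bends like any other string. There are $O(n)$ strings with $O(n)$ bends each, which bounds the number of steps.

It remains to check that chords $pq$ of $F$ do not shrink. After central projection, (\ref{close}) for $F$ says that the rates $r_v$ at its reflex vertices sum to the rate at $u$. The chord cuts off $u$ and a set $V$ of reflex vertices in the triangle $upq$. With $\ell$ as in Lemma~\ref{core}, we have $\ell(v)\le\ell(u)$ on $V$, so $\omega_u'\ell(u)-\sum_V r_v\ell(v)\ge0$. Every segment between points of $P$ splits into chords of cores, chords of $F$ and pieces of bars. Hence the motion is expansive.
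\end{proof}

\subsection{Separating the chain and its lids}\label{separate}

A shield may raise the length of $G$ above $2\pi$. The next lemma shows that a narrow angle between the banks makes up for this.

\begin{lemma}[Two banks]\label{banks}
Let $X$ be an embedded graph whose faces other than $F$ are hemispherical. Suppose that $X$ contains two arcs of length $t<\pi$, leaving $g$ at an angle $\theta\le1/2$. Suppose that $F$ lies along the inner side of one of them, and nowhere along the outer side of either. If $|X|\le\alpha+t+\eta$, then
$$s(X)\ge2\pi-\alpha-\eta+m/4,\qquad\text{where } m=\tfrac12\min(t,\pi-t).$$
\end{lemma}

\begin{proof}
By (\ref{crofton}) it suffices to show that $\int(N-2)_+\ge2t+m/2$.

The circles crossing both arcs have measure at least $2t-\theta\sin t\ge2t-m$. The arcs cut such a circle into a short part and a part longer than $\pi$. The long part starts and ends in hemispherical faces, so $N\ge3$. The circles crossing both arcs within distance $m$ of $g$ have measure at least $3m/2$. If almost all of these have $N\ge4$, we are done.

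Otherwise take one that avoids the vertices and has $N=3$. Let $q$ be its third crossing, and let $\Delta$ be the triangle that it cuts off at $g$, which has diameter at most $m$. Both pieces of the long part are shorter than $\pi$, so $-q\in\Delta$. The pieces lie in different faces, since together they are longer than $\pi$. Hence $X$ contains a path from $q$ to $\Delta$ that separates them in the hemisphere of $g$. In that hemisphere $F$ is confined to $\Delta$, so the path has hemispherical faces on both sides. Its ends are at least $\pi-m$ apart. By (C2), $\int(N-2)_+\ge2(\pi-m)\ge2t+2m$.
\end{proof}

Suppose that there is one shield, and that the back of $e$ has an exposed point. Cut $e$ at the exposed point of its back nearest to $g$. Since the front of $e$ is exposed next to $g$, no pocket contains vertices of $P$ from both pieces. The piece containing $g$, with its pockets and their lids, is the {\em near part}. The rest is the {\em far part}. It has no active points, so it is rigidly attached to $e$.

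We apply Lemma~\ref{banks} to the following {\em working graph} $X$.
\begin{itemize}
\item With no shield, $X=G$ and $t=0$.
\item With one shield, of length $d$, the other bank lies on $e$. If the back of $e$ is first exposed at a distance $t<d$ from $g$, then $X$ is the near part. Otherwise $X=G$ and $t=d$.
\item With two shields, of lengths $d,d'$, both sides of $e$ are hidden (Lemma~\ref{second} below). We take $X=G-e$ and $t=\min(d,d')$.
\end{itemize}
Shields are shorter than $e$, so $|X|\le\alpha+t+\eta$ in every case. When there is a shield, $\theta\le1/10+\pi/8<1/2$ until the round ends. Our invariant is:
\begin{itemize}
\item[(I)] All pockets, and all faces of $X$ not containing $F$, are hemispherical.
\end{itemize}
By Lemma~\ref{banks} and (\ref{crofton}), it implies
\begin{equation}\label{slack}
s(X)\ge\sigma\quad\text{and}\quad s(P)\ge\sigma
\end{equation}
for some $\sigma>0$ independent of $\eta$. We take $\eta<\sigma/10$.

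The invariant is an open condition. By (\ref{slack}) and (C1), it also passes to limits. (For pockets of the far part, apply (C1) to $P$ with the short bars.) So it persists during a motion, and the hypothesis of Lemma~\ref{mech} holds.

\subsection{Contacts}\label{contacts}

\head{Placing the link.}
Let $T$ be the first time at which $\partial F$ touches itself. If the round would also end at $T$, we treat the contact first. The graph $G$, or $G-e$ if there are two shields, has length at most $\alpha+|e|+\eta<3\pi$. By (C2) and Crofton's formula, it has a face $F_T$ at time $T$ that is not hemispherical. By (I), this face is part of the limit of $F$.

The boundary of $F_T$ follows $\partial F$, but skips at least one interval. Let the ends $w_1,w_2$ of that interval meet at the point $w$. Let $\omega_1,\omega_2$ be the angles of $F$ at them, and let $\psi>0$ be the angle of $F_T$ at $w$. The sector complementary to $\omega_2$ lies within the angle $\omega_1$, next to $\psi$. Hence
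\begin{equation}\label{angles}
0<\psi\le\omega_1+\omega_2-2\pi .
\end{equation}
So at least one $w_i$ is a reflex vertex of $F$. If $\psi\ge\pi$, then both are reflex or one is a tip.

The link crosses the angle $\psi$ very close to $w$. It is one bar if $\psi<\pi$, and otherwise a convex arc with one joint (two if $\psi=2\pi$). We insert it shortly before time $T$. The face approximating $F_T$ becomes the outer face, and $w_1,w_2$ are no longer exposed. We call the link {\em exceptional} if some $w_i$ is a tip. This happens at most twice in a round.

\begin{lemma}\label{second}
When a second shield is created, both sides of $e$ are hidden.
\end{lemma}

\begin{proof}
A reflex vertex $z$ has touched the first shield, and the link hides $g$. The skipped interval runs from the shield through $g$, along the front of $e$, to $z$. Suppose that the back of $e$ had an exposed point. Relative to $e$, the far part is at rest, while the shield turns away from its exposed side. So $z$ belongs to the near part. The skipped interval therefore goes around the far part, and covers the exposed part of the back of $e$.
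\end{proof}

\begin{lemma}\label{restore}
Inserting a link, deleting the bars that it hides, and slitting preserve (I).
\end{lemma}

\begin{proof}
If some $w_i$ is interior to a shield, both lie in $X$, by the preceding proof. We then let $Y$ be $X$ with the link. Otherwise let $Y$ consist of $P$, the short bars and the link, together with the tiny piece of a shield, if any, between the link and $w$. In both cases the link lies on a cycle of $Y$, and $s(Y)\ge\sigma/2$.

This bound is uniform as the link shrinks and the time approaches $T$. Since $F_T$ is not hemispherical, the face of $Y$ excepted in (C1) contains the new outer face. So the face cut off by the link is hemispherical.

If the link hides $g$, or some $w_i$ is interior to a shield, the same circle shows that the merged faces are hemispherical. In the remaining case, apply Lemma~\ref{banks} and (C1) to the new working graph before deleting the hidden short bars. Finally, slitting only removes a sliver from a pocket.
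\end{proof}

The face cut off has a convex vertex away from the link. That vertex is a notch or belongs to an old lid. So the interval of the new pocket again contains a notch.

\head{Tidying.}
Suppose that two short bars $av,vb$ of the new lid meet at a joint $v$ that is not a reflex vertex of $F$. Keeping $P$ at rest, slide $v$ to the midpoint of $ab$, and delete it. This shortens the lid and creates no reflex vertex of $F$. If $\partial F$ touches itself on the way, we insert a link as above, apply item 3 of the algorithm, and continue tidying. Each slide ends with a deletion or a link.

\subsection{Counting the steps}

\begin{lemma}\label{links}
A round uses $O(n)$ links and slits, and each lid has $O(1)$ joints once tidying is complete.
\end{lemma}

\begin{proof}
A source is abandoned only when the front of $e$ is entirely hidden, and that side is never exposed again. So there are at most $2n$ sources.

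By (\ref{angles}), a non-exceptional link reduces the number of reflex vertices of $F$. A slit adds at most one, and motions add none. It remains to count the slits that keep the source. Let $\Phi$ count the reflex vertices of $F$ other than ends of shields. Initially $\Phi=n+1$. The two banks cannot touch each other, so non-exceptional links never increase $\Phi$. If such a link is followed by a slit that keeps the source, then exactly one $w_i$ is reflex, and it is not the end of a shield. Then $\Phi$ decreases. This proves the first claim. It also shows that tidying terminates.

Call a foot other than $g$ {\em live} if the first vertex on its hidden side is a notch. This includes a foot on a shield that is about to be slit along. For a lid, let $\kappa$ count its live feet and its joints that are reflex in $F$. A slit turns a live foot into a joint, so it does not increase $\kappa$.

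A new lid consists of the link and two remainders, each a part of an old lid or a single new foot. Put $\kappa_i=\max(1,\kappa)$ for the old lid in the first case, and $\kappa_i=1$ in the second. The $i$-th remainder contributes at most $\kappa_i$, and at most $\kappa_i-1$ if $w_i$ is reflex. A non-exceptional link contributes one only if both $w_i$ are reflex. So the new lid has $\kappa\le\kappa_1+\kappa_2-1$. If both remainders come from one lid, its $\kappa$ does not increase.

Thus $\sum(\kappa-1)_+$, taken over all lids, grows only at exceptional links, and then by at most $2$. Hence $\kappa\le5$. A tidy lid has at most $\kappa+1$ joints, and a later slit adds one.
\end{proof}

Call a string {\em permanent} if it joins two notches and does not bend at a joint. It remains a shortest path when its pocket grows or loses a sliver. Whenever a pocket changes, we keep its permanent strings, extend them to a maximal non-crossing permanent family, and complete the triangulation arbitrarily. Permanent strings never cross, so a round creates $O(n)$ of them.

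The completion uses only $O(1)$ strings. Indeed, a shortest path between notches behind a permanent string stays behind it, and so is permanent. By maximality, only the cell adjacent to the lid remains to be triangulated. Let its notches be $c_1,\dots,c_k$. Each of the paths $c_1c_3,\ c_3c_5,\dots$ bends at a joint. These joints are distinct, because one point cannot have two disjoint sectors larger than $\pi$. So $k=O(1)$.

A round therefore creates $O(n)$ strings, each with $O(n)$ bends. Every step but the last ends with a link or the loss of a bend. Hence items 1--3 of the algorithm take $O(n^2)$ steps.

\subsection{When no source is left}\label{nosource}

Now all bars are short, and every partly exposed side has reflex points at both ends. No edge is exposed on both sides. So a circle crossing $G$ at most once misses it, and $G$ is hemispherical.

The exposed intervals of $\partial P$ lie along disjoint subchains. The rest of $P$ is hidden on both sides. Let $h$ be its length, so that $|\partial F|\le\alpha+\eta-h$. An {\em inflection edge} is one whose ends have notches on opposite sides. For a foot $y$, let $\gamma(y)$ be the path that follows $\partial P$ in the hidden direction up to the first notch.

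\begin{lemma}\label{budget}
Suppose that $\gamma(y)$ ends with a whole edge $e$, at the notch $c$, and has length $U+|e|$, where $h\ge2U+|e|$. Then opening the loop of $c$ finishes the round.
\end{lemma}

\begin{proof}
Following $\gamma(y)$, then $\partial F$, then $\gamma(y)$ again shows that the loop has length $L\le\alpha+\eta+|e|$.

Each arm begins with a shortest path in the pocket, from $c$ to a point $y'$ of the lid. The path $\gamma(y)$ is also shortest. The core of $c,y,y'$ has a side of length at most $\eta$. Hence the arm either contains $e$, or begins with a concave path in a triangle with apex $c$ and base at most $\eta$. Central projection has bounded distortion here, since $|\partial F|\le2\pi+\eta-|e|$. It follows that, as $\eta\to0$, the initial parts of the arms of length $0.9|e|$ have turning $o(1)$ and make an angle $o(1)$.

During the motion their turning does not increase. Their angle grows by at most $\pi/8$ before the round ends. So their endpoints stay at distance at least $0.89|e|$ from $c$, and at most $0.4|e|$ from each other.

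The circles separating $c$ from both endpoints thus have measure at least $1.38|e|$. Each crosses the loop at least four times, with multiplicity. Otherwise the only part of the loop on the side of $c$ would be a spike, with the enclosed region outside it, and that region would not be hemispherical. By Crofton's formula, the circles meeting the loop have measure at most $L-1.38|e|\le2\pi+\eta-0.38|e|$. So $P$ stays hemispherical, and Lemma~\ref{loop} applies.
\end{proof}

\begin{lemma}\label{curl}
Let $P$ be hemispherical, let $c$ be the notch at $p_{n-1}$, and let $\rho$ be the interval of $\partial P$ from $c$, around $p_n$, to the next notch. Suppose that one arm of the loop of $c$ follows $\rho$ at least to the reflex point at $p_{n-1}$. Suppose also that (a) the other arm does not bend at $p_n$, or (b) all bends of the loop lie on $\rho$. Then a vertex can be straightened in $O(n^2)$ steps.
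\end{lemma}

\begin{proof}
In case (a), the loop without its two passes along the last edge bounds a convex polygon. This polygon contains the rest of $P$, and lies on the notch side of the great circle of the last edge. That edge can be rotated freely until $p_{n-1}$ is straight.

In case (b), we open the loop until a vertex is straight or (a) holds. Meanwhile the enclosed disc $R$ is bounded by a subchain from $u$ to a vertex $v$, and by one bar $vu$. Its only reflex vertex is $u$. The motion is expansive, so it has a simple limit. We must show that, as long as no vertex is straight, $R$ is hemispherical in the limit as well.

A convex spherical polygon that is not hemispherical is bounded by two semicircles. If $R$ were such a polygon, one semicircle would lie in $P$, which is impossible. If $R$ is not convex, extend the bar beyond $u$ until it meets an edge $f$ on $\partial R$. This cuts $R$ into two convex pieces, which are hemispherical for the same reason. Both lie on one side of the great circle of $f$, and meet that circle only in $f$. Since $|f|<\pi$, a slight tilt of the circle misses $R$.
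\end{proof}

We show that one of the two lemmas applies.

Suppose first that there are at least two exposed intervals. Let $J$ be the subchain between two consecutive ones. Then $J$ contains an inflection edge. This is immediate if they are exposed on opposite sides. If they are exposed on the same side, that side of $J$ is the interval of a pocket, and contains a notch. Let $U_1\le U_2$ be the distances from the two ends of $J$ to the nearest inflection edges, and let $e$ be the edge at distance $U_1$. Then $h\ge U_1+U_2+|e|$, and Lemma~\ref{budget} applies.

Now suppose that there is one exposed interval, with ends $y_1,y_2$. Let $J_1$ run from $y_1$ to $p_0$, and $J_2$ from $y_2$ to $p_n$. If both contain inflection edges, we argue as before. So assume that $J_2$ has none.

Then $\rho$ contains the exposed interval. Some vertex of the convex hull is exposed, so one arm follows $\rho$ up to it. Lemma~\ref{curl} applies unless the other arm bends both at $p_n$ and at a point $z\notin\rho$. In that case $J_1$ contains an inflection edge. So $\gamma(y_1)$ ends with such an edge $e$, at a notch $c_1$, and $z$ belongs to the subchain $K$ from $c_1$ to $p_0$. Also $z$ lies on a shortest path from the lid to $p_n$. Its distance from $y_1$ within the pocket is therefore at most $|J_2|+2\eta$.

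Remove $K$ from the picture. The path $\gamma(y_1)$ is still locally shortest, hence shortest, in the enlarged pocket. Write its length as $U+|e|$. Comparing it with the path from $y_1$ to $z$ and then along $K$ gives $U+|e|\le|J_2|+2\eta+|K|$. Hence
$$h=|J_2|+U+|e|+|K|\ \ge\ 2U+2|e|-2\eta\ \ge\ 2U+|e|,$$
and Lemma~\ref{budget} applies. This proves Proposition~\ref{round}.

\subsection{Long edges and length $2\pi$}\label{full}

\head{Terminal chains.}
Let $\alpha=2\pi$ and $n\ge4$. At the start of a round, let $\beta_0$ be half the smallest angle. Consider the compact set of configurations, simple or not, with the same edge lengths and turning directions as $P$, and with angles in $[\beta_0,\pi]$. For $Q$ in this set, let $\delta(Q)$ be the least distance between two non-adjacent edges, other than the pair of end edges, in any configuration whose angles are at least those of $Q$. The function $\delta$ is continuous, and does not decrease under opening.

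If $s(Q)=0$, then $N=2$ almost everywhere. So $Q$ is closed and consists of two semicircles. We call it a {\em lune}. When a lune is opened, only its tips can meet, so $\delta(Q)>0$. Choose $\delta_0>0$ smaller than the minimum of $\delta$ on lunes, and call $Q$ {\em terminal} if $\delta(Q)\ge\delta_0$. By compactness, $s$ has a positive lower bound on $\{\delta\le\delta_0\}$. We interrupt a round as soon as $P$ is terminal, and apply Lemma~\ref{terminal} below.

\head{Long edges.}
Suppose that $|e|\ge\pi$ for some edge $e$. Let $P'$ consist of a nonempty part of $P$ on one side of $e$, and the adjacent piece of $e$ of length $\pi-\tau$. It satisfies the assumptions of Proposition~\ref{round}. Run a round for $P'$, carrying the rest of $P$ rigidly.

A collision with the rest would close up a subchain of length at least $2\pi-2\tau$. For small $\tau$ this is impossible if $\alpha<2\pi$. If $\alpha=2\pi$, it forces $P$ to be close to a lune, so $P$ has become terminal earlier. Theorem~\ref{main} is now proved for $\alpha<2\pi$.

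\head{Rounds at length $2\pi$.}
The inequality $\alpha<2\pi$ was used only for (\ref{slack}). We prove (\ref{slack}) for non-terminal $P$ with edges shorter than $\pi$, making all slits narrower than $\beta_0$. The bound on $s(P)$ was just shown. Take small constants $\eta\ll\tau\ll\tau_1$. If $t\ge\tau$, Lemma~\ref{banks} suffices, so let $t<\tau$.

Suppose that there is at most one shield. Up to arcs of length $\tau+\eta$, the graph $X$ lies in $P$, or in the chain obtained by closing $g$ until $e$ lies along the shield. Neither chain is terminal, and the bound follows.

Now suppose that there are two shields. Let $b$ be the one nearer to the other edge $e'$ at $g$, and let $b'$ be the second.
\begin{itemize}
\item If $|b|\ge\tau_1$, then $|b'|<\tau$. Count $b'$ as short, and apply Lemma~\ref{banks} to $G$, with the arcs along $b$ and $e$. Their angle is also at most $1/2$, as it exceeds the growth of $\beta_g$ only by the widths of the slits.
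\item If $|b|<\tau_1$ and $|b'|\le|e|/2$, use (\ref{crofton}).
\item Otherwise, consider the second foot of the lid of $b$, which is very close to $g$. If it lies beyond $e$ on $P$, then both sides of $e'$ are hidden. By (C2) and (\ref{crofton}), $s(X)\ge|e'|-\tau-\eta$. If it does not, then $X$ contains a cycle made of this lid and a subchain avoiding $e$. A closed subchain shorter than $2\pi$, with angles at least $\beta_0$, does not lie on a great circle. By compactness, the circles crossing both the cycle and $b'$ have measure bounded away from zero. They have $N\ge3$, so (\ref{crofton}) applies.
\end{itemize}

\begin{lemma}\label{terminal}
A vertex of a simple terminal chain with $n\ge4$ can be straightened by an opening motion of $O(n^2)$ steps, keeping the chain simple.
\end{lemma}

\begin{proof}
One of $p_2,p_3$ differs from $\pm p_1$ and $\pm p_n$. By opening it slightly, if necessary, we ensure that $p_0$ and $p_n$ are at different distances from $p_1$. Now open $p_1$ alone. Either it becomes straight, or a tip touches the interior of the other end edge. Reversing the chain if needed, let $p_0$ touch the last edge at $y$. The subchain from $p_0$ to $y$ is a closed curve shorter than $2\pi$, and bounds a hemispherical disc $Z$. We stop just before this contact.

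Suppose that some notch faces away from $Z$. If the overhang $yp_n$ lies in $Z$, the loop of that notch is shorter than $2\pi$, and Lemma~\ref{loop} straightens a vertex. Otherwise insert a link much shorter than $\delta_0$ and the overhang, and open that notch by Lemma~\ref{mech}. The one pocket stays hemispherical, since it is enclosed by a curve shorter than $2\pi$. The only possible contact is that of $p_n$ with the first edge. At that time the whole overhang is very close to the first edge. So just before it, the loop is again shorter than $2\pi$.

Suppose that all notches face $Z$. If the overhang lies in $Z$, Lemma~\ref{curl}(b) applies. Otherwise $Z$ is convex, and the rest of the chain lies within the angle at $p_{n-1}$. The last edge can be rotated outside that angle until $p_{n-1}$ is straight.
\end{proof}

\head{The last three edges.}
Let the lengths be $a,b,c$, with sum $2\pi$. We straighten one vertex, keeping the chain simple.

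If the turns are opposite, or $b>\pi$, no collision is possible before a vertex is straight. Open $p_1$ if $c\ne\pi$, and $p_2$ otherwise. If the turns agree and $b=\pi$, open the larger angle. If they agree and $b<\pi$, the rays along the end edges first meet at distances $a^*,c^*<\pi$ from $p_1,p_2$. Since the chain is simple, we may assume by symmetry that $c^*>c$. Opening $p_1$ only increases $c^*$, so we straighten it.

Finally, a simple chain with two edges is flattened by one rotation. This proves Theorem~\ref{main}. \qed

\section{Concluding remarks and open questions}

The number of steps needed to flatten a single-vertex origami does not depend on the angle deficit. By passing through the flat position, any two simple configurations of a chain with $\alpha<2\pi$ are joined by $O(n^3)$ steps. The range in Theorem~\ref{main} cannot be extended, since a flat chain longer than $2\pi$ overlaps itself. We have counted mechanism steps only, and make no claim about bit complexity.

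For $\alpha<\pi$, every loop is shorter than $2\pi$, and Lemma~\ref{loop} alone suffices. With a balanced triangulation, as in \cite{CEG}, only $O(\log n)$ strings bend at each reflex point. This gives $O(n^2\log n)$ steps in all. We do not know the optimal exponent in either range.

\begin{open}
Can every chain of length at most $2\pi$ be flattened in $O(n^2\log n)$ steps? Is there a superlinear lower bound?
\end{open}

The second question of \cite{PS}, on deciding reconfigurability for lengths above $2\pi$, is not addressed here.

\end{document}
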